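\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[totalwidth=440pt, totalheight=710pt]{geometry}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\Exc}{\mathcal E}
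\newcommand{\Int}{\mathcal J}
\newcommand{\Sloc}{\Sigma_{\mathrm{loc}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gen}{gen}

\begin{document}
\title[Localization for radial quantum trees]{Anderson localization for
radial quantum trees with arbitrary disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the almost sure spectral type of a rooted radial quantum tree
whose branching numbers, edge lengths and vertex couplings form an iid
sequence indexed by the generation. Their joint law is arbitrary, except
that we exclude the periodic and the free case. The negative spectrum is
always pure point. The positive spectrum is pure point if an explicit
integral converges, and purely singular continuous if it diverges. In
particular, the random Kirchhoff model is localized for every nonconstant
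law, and the random length model is localized if and only if
$\E\ln^+\ell<\infty$. In the localized regime we also find the exact decay
rate of the eigenfunctions and prove dynamical localization, away from a
discrete set of energies.
\end{abstract}

\maketitle

%----------------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------------

A quantum graph is a metric graph carrying a self-adjoint differential
operator. Rooted trees whose data depend only on the generation are among
the few infinite graphs on which the effect of disorder can be followed at
all energies, since their symmetry reduces the operator to a family of
half-line problems \cite{NS}. For nonradial disorder the picture is
different, and absolutely continuous spectrum can survive \cite{ASW}.

We consider the operator $H=-\mathrm d^2/\mathrm dx^2$ on such a
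\emph{radial} tree. The edges of generation $n$ have length $\ell_n$. Each
vertex $v$ of generation $n$ has $b_n$ successors and carries the condition
\begin{equation}\label{eq:kirchhoff}
  \sum_{e\text{ leaving }v} f_e'(v)-f_{e_0}'(v)=q_nf(v),
\end{equation}
where $e_0$ is the edge preceding $v$. The triples $(b_n,\ell_n,q_n)$ are
independent and identically distributed (iid). In the \emph{random length
model} (RLM) only $\ell_n$ is random, $b_n=b\ge2$ and $q_n=0$. In the
\emph{random Kirchhoff model} (RKM) only $q_n$ is random.

Hislop and Post \cite{HP} proved that both models have pure point spectrum
with exponentially decaying eigenfunctions if the random parameter has a
bounded density on a compact interval. Damanik, Fillman and Sukhtaiev
\cite{DFS} removed the density, let all three parameters vary, and added
dynamical localization off a discrete set; see \cite{DFHKS} for general
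point interactions. In these papers $b_n$, $\ell_n$, $1/\ell_n$ and $q_n$
are bounded. For the Anderson model on $\mathbb Z$ with a singular law,
Carmona, Klein and Martinelli \cite{CKM} require a finite moment of
positive order. The weakest condition known to us is that of Hurtado
\cite{Hu}, a finite logarithmic moment of order greater than $11$.

Some restriction on the lengths is necessary. Breuer and Frank \cite{BF}
showed that sufficiently sparse radial trees have purely singular
continuous spectrum. Cranston, Molchanov and Squartini \cite{CMS} studied
Kronig--Penney potentials with heavy tails. For laws with densities and
almost every boundary condition they obtained pure point spectrum, with
superexponential decay in the case of high barriers. They also observed that
very long random gaps lead to singular continuous spectrum.

In this paper we find the spectral type for \emph{every} law. Put
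\begin{equation}\label{eq:test}
  \Int:=\E\,\phi(\ln^+\ell_1),\qquad
  \phi(y):=\frac{y}{\E\min\{y,\,1+\ln(b_1+|q_1|)\}},\qquad \phi(0):=1 .
\end{equation}
Unless the operator is periodic or free, the following holds almost surely
(Theorem~\ref{thm:main}). \emph{If $\Int<\infty$, the spectrum is pure
point. If $\Int=\infty$, it is pure point in $(-\infty,0]$ and purely
singular continuous in $(0,\infty)$.} Thus the RKM is localized without any
regularity or moment condition, while the RLM is localized exactly when
$\E\ln^+\ell_1<\infty$. We also obtain the precise decay of the
eigenfunctions, including the case of an infinite Lyapunov exponent, and a
dynamical bound.

Spectral averaging is not available for singular laws. As in
\cite{CKM,B1,JZ}, we replace a generalized eigenvalue by a finite-volume
eigenvalue, which is independent of the disorder further out. Three points
need a new treatment. First, without moments there is no two-sided large
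deviation estimate. We show instead that the logarithms of the norms of the
transfer matrices add up, except on sparse clusters where the largest matrix
is almost unaffected. This is in the spirit of the pivotal method of
Gou\"ezel \cite{Go} (see also \cite{Pe}), but we do not use its results.
Second, long edges can produce superexponentially many finite-volume
eigenvalues. We weight them by the spectral measure instead of counting them.
Third, we use no Wegner estimate. The accuracy to which the energy is known
is doubled repeatedly, on stretches measured by the size of the matrices and
not by their number. The integral \eqref{eq:test} is of the type found by
Erickson \cite{Er} for random walks and by Goldie and Maller \cite{GM} for
perpetuities.

The paper is organized as follows. Section~\ref{sec:tree} recalls the
symmetry reduction and the transfer matrices. In Section~\ref{sec:random}
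we introduce the random models and estimate products of transfer matrices at
a fixed energy. Section~\ref{sec:loc} transfers these estimates to
generalized eigenvalues and ends with the main theorem.
Appendix~\ref{app:weyl} contains the bounds on generalized eigenfunctions
and spectral measures, and Appendix~\ref{app:sums} two lemmas on sums of iid
random variables.

%----------------------------------------------------------------------
\section{Radial quantum tree graphs and their reduction}\label{sec:tree}
%----------------------------------------------------------------------

\subsection{The Hamiltonian and its reduction}

Let $b_n\in\N$, $\ell_n>0$ and $q_n\in\R$ for $n\ge1$, and put
$t_n:=\ell_1+\dots+\ell_n$, $t_0:=0$. Let $T$ be the radial tree described
above, with a single edge at the root. We identify an edge $e$ of generation
$\gen e=n$ with $(0,\ell_n)$, oriented away from the root. We assume only
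that, for some $\ell_0>0$, infinitely many $\ell_n$ are at least $\ell_0$.

Let $H$ be the closure of $f\mapsto-f''$ on the continuous, compactly
supported functions that belong to the Sobolev space $\mathsf H^2$ on each
edge, satisfy \eqref{eq:kirchhoff} and vanish at the root. Similarly, let
$H_n$ be the closure of $f\mapsto -f''$ in $\mathsf L_2(t_{n-1},\infty)$
with the conditions $f(t_{n-1}+)=0$ and, for $i\ge n$,
\begin{equation}\label{eq:jump}
  \begin{pmatrix}f(t_i+)\\f'(t_i+)\end{pmatrix}
  =g_i\begin{pmatrix}f(t_i-)\\f'(t_i-)\end{pmatrix},\qquad
  g_i:=\begin{pmatrix}b_i^{1/2}&0\\q_ib_i^{-1/2}&b_i^{-1/2}\end{pmatrix}.
\end{equation}
After division by the square root of the number of edges in each generation,
$H_n$ is a Sturm--Liouville operator with measure coefficients. The usual
Weyl--Titchmarsh theory therefore applies \cite{EcT}.

\begin{theorem}\label{thm:red}
The operators $H$ and $H_n$ are self-adjoint. Moreover, $H$ is unitarily
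equivalent to the direct sum of $H_1$ and of
$b_1\cdots b_{n-2}(b_{n-1}-1)$ copies of $H_n$, $n\ge2$.
\end{theorem}

\begin{proof}
We use the decomposition of $\mathsf L_2(T)$ from \cite{NS},
\cite[App.~A]{HP}, which depends only on the symmetry. A function $f$ in a
copy of $\mathsf L_2(t_{n-1},\infty)$ is placed radially on the subtree above
a vertex of generation $n-1$. It is multiplied by a root of unity on each
branch and divided by the square root of the number of edges of the subtree
in the current generation. A compactly supported function on $T$ has finitely
many components. It satisfies the vertex conditions if and only if these
satisfy \eqref{eq:jump} and the Dirichlet condition.

It remains to check the limit point case at infinity. If two independent
solutions at energy $0$ were square-integrable, their values and derivatives
would tend to zero at the initial points of the edges with
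$\ell_n\ge\ell_0$. This is impossible, since their Wronskian is constant.
\end{proof}

\subsection{Transfer matrices}

For $\lambda=\mu^2$ the transfer matrices are
\[
  T_\lambda(n):=g_nR_\lambda(\ell_n),\qquad
  R_\lambda(\ell):=\begin{pmatrix}\cos\mu\ell&\mu^{-1}\sin\mu\ell\\
  -\mu\sin\mu\ell&\cos\mu\ell\end{pmatrix},
\]
and we put $U_\lambda(n):=T_\lambda(n)\cdots T_\lambda(1)$. Let
$\psi_\lambda$ be the solution of $-f''=\lambda f$ and \eqref{eq:jump} with
$\psi_\lambda(0)=0$ and $\psi_\lambda'(0)=1$. Its data
\[
  F_\lambda(n):=\bigl(\psi_\lambda(t_n+),\psi_\lambda'(t_n+)\bigr)^{\tr}
\]
form the second column of $U_\lambda(n)$. We denote by $\rho$ the spectral
measure of $H_1$. Thus $f\mapsto\hat f(\lambda):=\int\psi_\lambda f$ is
unitary onto $\mathsf L_2(\R,\rho)$ and turns $H_1$ into multiplication by
$\lambda$.

Put $\xi_n(\lambda):=\ln\norm{g_n}+\ell_n\max\{-\lambda,0\}^{1/2}$. On a
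compact interval not containing $0$ we have, with $C$ depending only on the
interval,
\begin{equation}\label{eq:size}
  \bigl|\ln\norm{T_\lambda(n)}-\xi_n(\lambda)\bigr|\le C,\qquad
  \norm{\partial_\lambda T_\lambda(n)}\le C(1+\ell_n)\e^{\xi_n(\lambda)} .
\end{equation}
Only the lower bound for $\lambda=-\mu^2<0$ is not immediate. It follows from
the first column of $T_\lambda(n)$, which is
$\cosh(\mu\ell_n)\,\bigl(b_n^{1/2},b_n^{-1/2}(q_n+\mu\tanh\mu\ell_n)\bigr)^{\tr}$.
Note also that $\frac12(b_n+|q_n|)\le\norm{g_n}^2\le4(b_n+|q_n|)^2$.

For $A\in\SL_2(\R)$ we have $\norm{A^{-1}}=\norm A$. Let $s(A)$ be a direction
in which $A$ contracts most. The sine of the angle is a metric on the set of
directions, and for unit vectors $v,w$,
\begin{gather}
  \norm A\sin\angle(v,s(A))\le|Av|\le\norm A\sin\angle(v,s(A))+\norm A^{-1},
  \label{eq:sing}\\
  \sin\angle(v,w)\le\norm A^2\sin\angle(Av,Aw).\label{eq:dist}
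\end{gather}

%----------------------------------------------------------------------
\section{Random quantum tree graphs and their transfer matrices}
\label{sec:random}
%----------------------------------------------------------------------

\subsection{The random models}

From now on we make the following assumption.

\begin{assumption}\label{ass:law}
The triples $(b_n,\ell_n,q_n)\in\N\times(0,\infty)\times\R$ are iid. Their
law is not a point mass, and $\Prob((b_1,q_1)\ne(1,0))>0$.
\end{assumption}

In the two excluded cases the operators $H_n$ are periodic or free, and they
have absolutely continuous spectrum. The three entries of a triple need not
be independent. For a random variable $X\ge1$ we put
\[
  \phi_X(y):=\frac y{\E\min\{X,y\}}\quad(y>0),\qquad\phi_X(0):=1 .
\]
This function is nondecreasing and subadditive, and
$\phi_X(y)\le1/\Prob(X\ge y)$. The function $\phi$ in \eqref{eq:test} belongs
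to $X=1+\ln(b_1+|q_1|)$.

\begin{definition}
We set $\Sloc:=\R$ if $\Int<\infty$ and $\Sloc:=(-\infty,0]$ if
$\Int=\infty$. An energy $\lambda$ is \emph{light} if
$\E\ln\norm{T_\lambda(1)}<\infty$, and \emph{heavy} otherwise. For light
$\lambda$, the \emph{Lyapunov exponent} $\gamma(\lambda)$ is the almost sure
limit of $n^{-1}\ln\norm{U_\lambda(n)}$.
\end{definition}

By \eqref{eq:size}, all positive energies are of the same type, and so are
all negative ones.

\subsection{Exceptional energies}

Call a closed subgroup of $\SL_2(\R)$ \emph{elementary} if it is compact or
leaves a nonempty finite set of directions invariant. The only input from the
theory of random matrices that we need is the following theorem, which has no
moment hypothesis. It is \cite[Part~A, Thm.~III.3.1]{BL}, applied to the
transposed matrices.

\begin{theorem}\label{thm:BL}
Let $B_1,B_2,\dots$ be iid in $\SL_2(\R)$, and suppose that the closed group
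generated by the support of their law is not elementary. Then, almost surely,
$\norm{B_M\cdots B_1}\to\infty$ and $s(B_M\cdots B_1)$ converges as
$M\to\infty$. The law of the limiting direction has no atoms.
\end{theorem}

Let $\Exc$ consist of $0$ and of those real $\lambda$ for which the support
of $T_\lambda(1)$ generates an elementary closed group. The next lemma is
known \cite{B2,DFHKS}; we include a short proof.

\begin{lemma}\label{lem:exc}
The set $\Exc$ has no accumulation point in $\R$.
\end{lemma}

\begin{proof}
Choose two different points in the support of the law, one of them with
$(b,q)\ne(1,0)$, and let $A$ and $B$ be their transfer matrices. For
$\lambda=-\mu^2$,
\[
  \frac{A_{11}-A_{22}}{A_{12}}=\Bigl(1-\frac1b\Bigr)\mu\coth\mu\ell-\frac qb,
  \qquad\frac{A_{21}}{A_{12}}=\frac{q\mu\coth\mu\ell+\mu^2}b .
\]
If $A$ and $B$ commuted for all $\lambda$, these functions would be the same
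for both points. As $\mu\to\infty$, the first determines $b$ and $q$, and then
one of the two determines $\ell$. Hence $[A,B]\not\equiv0$.

The trace of $A$ changes sign on $(0,\infty)$, so $A$ is conjugate to a
rotation on some interval. The commutator of a rotation with a real matrix is
symmetric and traceless, so its determinant vanishes only if the commutator
does. Therefore the entire function
$\det[A^2,B^2]=(\tr A\,\tr B)^2\det[A,B]$ is not identically zero. It vanishes
wherever the group is elementary, because $A^2$ and $B^2$ then have a common
complex eigenvector.
\end{proof}

\subsection{Blocks}

Fix $\ell_0>0$ with $\Prob(\ell_1\ge\ell_0)>0$, and call the generation $n$
\emph{long} if $\ell_n\ge\ell_0$. Let $n_0+1$ be the first long generation
after generation $1$. Given $M\in\N$, let $n_k+1$ be the $M$th long generation
after $n_{k-1}+1$. \emph{Block} $0$ consists of the generations
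$1,\dots,n_0$, and block $k\ge1$ of $n_{k-1}+1,\dots,n_k$. The blocks are
independent, and identically distributed for $k\ge1$. We write
\begin{gather*}
  A_k(\lambda):=T_\lambda(n_k)\cdots T_\lambda(n_{k-1}+1),\qquad
  A_{j,k}:=A_k\cdots A_{j+1},\\
  s_k(\lambda):=s(A_k(\lambda)),\qquad
  V_k(\lambda):=U_\lambda(n_k),\qquad\Psi_k(\lambda):=F_\lambda(n_k).
\end{gather*}
Intervals such as $(j,k]$ are intervals of integers when they refer to blocks.

The next lemma assigns to each block a \emph{size} $X_k$ and two error terms
$Y_k$ and $Z_k$. We use the notation
\[
  S_{j,k}:=\sum_{j<i\le k}X_i,\qquad S_k:=S_{0,k},\qquad
  Y_{j,k}:=\sum_{j<i\le k}Y_i .
\]

\begin{lemma}\label{lem:blocks}
Let $\lambda_0\in\Sloc\setminus\Exc$ and $\eps,\eta\in(0,\frac12)$. There are
constants $\Lambda,M\ge2$ and $\kappa\in(0,1]$, a compact neighbourhood
$I\subset\Sloc\setminus\Exc$ of $\lambda_0$ which is an interval, and random
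variables $X_k\ge1$ and $Y_k,Z_k\ge0$, given by fixed functions of block
$k\ge1$, such that the following holds for all $\lambda,\lambda'\in I$.
\begin{enumerate}
\item\label{B:prob} For every unit vector $v$, each of the two events
\[
  |A_k(\lambda)v|<\max\{2,\e^{-\Lambda}\norm{A_k(\lambda)}\}
  \qquad\text{and}\qquad|A_k(\lambda)^{-1}v|<2
\]
has probability at most $\eta$.
\item\label{B:norm}
$\e^{X_k-Y_k+\Lambda}\le\norm{A_k(\lambda)}\le\e^{X_k-1}$ and
$\kappa\norm{\partial_\lambda A_k(\lambda)}\le\e^{X_k-1}$.
\item\label{B:sum} Almost surely, $\limsup_NY_{0,N}/S_N\le\eps$ and
$Z_k=o(S_{k-1})$.
\item\label{B:wall} $\norm{A_k(\lambda)}\ge\e^{X_k/2-Z_k}$ and
$\sin\angle(s_k(\lambda),s_k(\lambda'))\le
\e^{Z_k}\bigl(|\lambda-\lambda'|+\e^{-X_k/2}\bigr)$.
\item\label{B:mass} The integral of $\psi_\lambda^2$ over block $k$ is at most
$\e^{Z_k}\max\{|\Psi_{k-1}|,|\Psi_k|\}^2$.
\item\label{B:inner} For $n_{k-1}\le n\le n_k$ there is $k'\in\{k-1,k\}$ with
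$\bigl|\ln|F_\lambda(n)|-\ln|\Psi_{k'}|\bigr|\le Z_k$. If $\lambda_0$ is heavy,
then also $\sum_{n_0<i\le n}\ln\norm{T_\lambda(i)}\le S_{k'}+Z_k$. If
$\lambda_0$ is light, then $\E X_1<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $M=1$, a block can consist of a long generation alone, or of a long one
followed by a short one if short ones exist. Hence the support of
$A_1(\lambda_0)$ generates the same closed group as that of
$T_{\lambda_0}(1)$. By Theorem~\ref{thm:BL} there is $\Lambda$ such that, for
all large $M$ and every unit vector $v$, with probability at least
$1-\eta/2$,
\[
  \norm{A_1(\lambda_0)}\ge3\e^\Lambda\qquad\text{and}\qquad
  \sin\angle(v,s_1(\lambda_0))\ge2\e^{-\Lambda}.
\]
The same holds for the inverse matrices. Fix $M$ so large that also
$\E\ln\norm{A_1(\lambda_0)}\ge(\Lambda+2)/\eps$. If $I$ is small, then
$\sup_I\norm{A_1(\lambda)-A_1(\lambda_0)}\le1$ with probability at least
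$1-\eta/2$. Now (\ref{B:prob}) follows from \eqref{eq:sing}.

Put $x_n:=C_0+\sup_I\xi_n+\ln(1+\ell_n)$. By \eqref{eq:size} we can choose
$C_0\ge2$ so that
$\norm{T_\lambda(n)}+\norm{\partial_\lambda T_\lambda(n)}\le\e^{x_n-1}$ on
$I$. Put $h_n:=\ln(1+\ell_n)$ if $\lambda_0>0$, and $h_n:=0$ if $\lambda_0<0$.
Then
\begin{equation}\label{eq:edge}
  \int_{t_{n-1}}^{t_n}\psi_\lambda^2\le
  C\e^{h_n}\bigl(|F_\lambda(n-1)|+|F_\lambda(n)|\bigr)^2 .
\end{equation}
For $\lambda=-\mu^2<0$ this uses
$|f(x)|\le|f(0)|\e^{-\mu x}+|f(\ell)|\e^{-\mu(\ell-x)}$ for solutions on
$(0,\ell)$, together with $b_n\ge1$. In the rest of the proof, sums over $i$
run over the generations of block $k$, and $C_1$ is a large constant.

\emph{The light case.} Here $\E x_1<\infty$. Indeed, for $\lambda_0<0$ we
have $\E\ell_1<\infty$. For $\lambda_0>0$ the denominator in \eqref{eq:test}
is bounded, so $\Int<\infty$ gives $\E\ln^+\ell_1<\infty$. We set
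$Z_k:=C_1\sum_ix_i$ and
\[
  X_k:=1+\ln\sup_I\bigl(\norm{A_k}+\kappa\norm{\partial_\lambda A_k}\bigr),
  \qquad Y_k:=\Lambda+X_k-\inf_I\ln\norm{A_k}.
\]
As $\kappa\to0$ and $I$ shrinks to $\lambda_0$, dominated convergence gives
$\E Y_1\to\Lambda+1$. So we may assume $\E Y_1\le\eps\E X_1$, and
(\ref{B:sum}) follows from the law of large numbers. The other statements
are immediate from the definitions and \eqref{eq:edge}, with $k'=k-1$.

\emph{The heavy case.} Let $i_*$ be a generation of the block with maximal
$x_i$. We set $\kappa:=1$ and
\[
  X_k:=\sum_ix_i,\quad W_k:=1+h_{i_*}+\sum_{i\ne i_*}x_i,\quad
  Z_k:=C_1W_k,\quad Y_k:=\eps X_k+Z_k+\Lambda .
\]
If $I$ is small, \eqref{eq:size} gives
$\ln\norm{T_\lambda(n)}\ge(1-\eps)x_n-h_n-C$. Hence
$\ln\norm{A_k}\ge(1-\eps)X_k-CW_k$. This proves (\ref{B:norm}) and the first
part of (\ref{B:wall}). The generations other than $i_*$ change
$\ln|F_\lambda|$ by at most $W_k$ in total. This gives (\ref{B:inner}), with
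$k'=k-1$ for $n<i_*$ and $k'=k$ otherwise, and (\ref{B:mass}) follows from
\eqref{eq:edge}.

For the second part of (\ref{B:wall}), let $d_0(\lambda)$ be the unit vector
in the direction of $R_\lambda(\ell_{i_*})^{-1}(0,1)^{\tr}$. By
\eqref{eq:jump}, $|T_\lambda(i_*)d_0|\le C$. Moreover,
$|\partial_\lambda d_0|\le C\e^{h_{i_*}}$; for $\lambda=-\mu^2<0$ the
direction is that of $(-\mu^{-1}\tanh\mu\ell_{i_*},1)^{\tr}$. Transport $d_0$
back to the beginning of the block and normalize it. The resulting unit
vector $d(\lambda)$ satisfies $|A_kd|+|\partial_\lambda d|\le\e^{CW_k}$. By
\eqref{eq:sing}, $\sin\angle(d,s_k)\le\e^{CW_k-X_k/2}$, and (\ref{B:wall})
follows.

Since $\E X_1=\infty$, (\ref{B:sum}) follows from Lemma~\ref{lem:erickson}
once we show that $\E\phi_{X_1}(W_1)<\infty$. The second generation of a block
has the same law as generation $1$, and
$x_1\ge\frac12(1+\ln(b_1+|q_1|))$. Hence
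$\phi_{X_1}\le\phi_{x_1}\le2\phi$. We have
\[
  W_1\le1+\sum_ih_i+\sum_{i<i'}\min\{x_i,x_{i'}\}.
\]
Given which generations are long, the generations are independent, and their
laws are bounded by a constant times the original law. The number of
generations in a block has a finite second moment. By subadditivity it
suffices to note two facts. First, $\E\phi(h_1)<\infty$ by the definition of
$\Sloc$. Second, $\phi_{x_1}(y)\le1/\Prob(x_1\ge y)$ implies
$\Prob(\phi_{x_1}(x_1)>s)\le1/s$, so that
$\Prob\bigl(\phi_{x_1}(\min\{x_1,x_2\})>s\bigr)\le s^{-2}$.
\end{proof}

From (\ref{B:norm}) and the product rule we obtain, for
$\lambda,\lambda'\in I$,
\begin{equation}\label{eq:pert}
  \norm{A_{j,k}(\lambda)}\le\e^{S_{j,k}},\qquad
  \norm{A_{j,k}(\lambda)-A_{j,k}(\lambda')}\le
  \kappa^{-1}|\lambda-\lambda'|\,\e^{S_{j,k}} .
\end{equation}

\subsection{Growth at a fixed energy}

Fix $0<\eps\le10^{-5}$ and put $\delta:=(\eps/120)^2$. Choose $\eta$ so small
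that $\theta:=2\eta^{1/4}$ satisfies $27\,\theta^{\delta/5}\le\e^{-2}$. We
fix $\lambda_0\in\Sloc\setminus\Exc$ and the objects given by
Lemma~\ref{lem:blocks}.

Let $1\le z\le N$ and $\lambda'\in I$. For a unit vector $v$ put
$v_{z-1}:=v$ and $v_k:=A_k(\lambda')v_{k-1}$. The \emph{loss} in block $k$ is
\[
  a_k:=\ln\frac{\norm{A_k(\lambda')}\,|v_{k-1}|}{|v_k|}\in[0,2X_k],
  \qquad\text{and we put}\qquad\bar a_k:=a_k\1_{\{a_k>\Lambda\}} .
\]
By Lemma~\ref{lem:blocks}~(\ref{B:norm}),
\begin{equation}\label{eq:growth}
  \ln\frac{|v_k|}{|v_j|}\ge S_{j,k}-Y_{j,k}-\sum_{j<i\le k}\bar a_i .
\end{equation}

\begin{definition}
Fix $N+2$ unit vectors with equally spaced directions. The pair
$(\lambda',z)$ is \emph{$N$-regular} if, for one of these vectors $v$,
\begin{equation}\label{eq:reg}
  \sum_{j<i\le k}\bar a_i\le\eps S_{j,\min\{k,N\}}+N^{-1/10}S_N
  \qquad(z-1\le j<k\le N+1).
\end{equation}
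\end{definition}

Note that $X_{N+1}$ does not appear on the right-hand side. This matters
because $X_{N+1}$ can be much larger than $S_N$.

\begin{lemma}\label{lem:fixed}
There are events $\Omega_N$, which almost surely occur for all large $N$, with
the following property. If $N$ is large, $1\le z\le N$, and $\lambda'\in I$ is
a function of the blocks $0,\dots,z$, then
\[
  \Prob\bigl(\Omega_N\text{ occurs and }(\lambda',z)\text{ is not
  $N$-regular}\bigm|\text{blocks }0,\dots,z\bigr)\le\e^{-N^{1/10}} .
\]
\end{lemma}

\begin{proof}
We condition on the blocks $0,\dots,z$ and evaluate all matrices at
$\lambda'$. Fix $v$ for the moment. For $z\le j<k\le N+1$, call $(j,k]$
\emph{resonant} if $a_k>\Lambda$ and $a_k\ge3S_{j,k-1}$. We claim that
\begin{equation}\label{eq:res}
  \Prob\bigl((j,k]\text{ is resonant}\bigm|\text{blocks }0,\dots,j\bigr)
  \le\theta^{k-j}.
\end{equation}
For $k=j+1$ this is Lemma~\ref{lem:blocks}~(\ref{B:prob}). Let
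$r:=k-1-j\ge1$. Choose $w_{k-1}\ne0$ in the direction $s_k$ and put
$w_{i-1}:=A_i^{-1}w_i$. If $(j,k]$ is resonant and $j<i<k$, then
\eqref{eq:sing} and \eqref{eq:dist} give
\[
  \sin\angle(v_{i-1},w_{i-1})\le\e^{2S_{j,k-1}-a_k}\le\e^{-X_i}.
\]
Hence $A_i$ cannot both stretch $v_{i-1}$ and shrink $w_{i-1}$ by a factor
$2$, since this would imply $2\le\frac12+\e^{-X_i}\norm{A_i}$. So either
$|v_i|<2|v_{i-1}|$ for at least $r/2$ of the indices $i$, or
$|w_{i-1}|<2|w_i|$ for at least $r/2$ of them. Now $v_{i-1}$ depends only on
the blocks before $i$, and $w_i$ only on those after $i$. We expose the
blocks from the left in the first case and from the right in the second.
By Lemma~\ref{lem:blocks}~(\ref{B:prob}), each case has probability at most
$2^r\eta^{r/2}$. Since $2^{r+1}\eta^{r/2}\le\theta^{r+1}$, this proves
\eqref{eq:res}. By successive conditioning, given disjoint intervals of total
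length $l$ are all resonant with probability at most $\theta^l$.

For each $k>z$ with $a_k>\Lambda$, let $(j_k,k]$ be the longest resonant
interval ending at $k$, and put $C_k:=[j_k,k]$. If $a_z>\Lambda$, put
$C_z:=\{z\}$. Merging overlapping sets $C_k$, we obtain disjoint intervals,
which we call \emph{clusters}. Let $L:=\lceil N^{1/10}\rceil$. We show that
the clusters are likely to be \emph{$\delta$-sparse}, that is, to cover at
most $\delta L$ of any $L$ consecutive integers.

A resonant interval of length at least $L$ exists with probability at most
$(N+1)^2\theta^L$. Suppose that there is none, and that more than $\delta L$
points of a given interval of $L$ integers are covered. The sets $C_k$
meeting this interval lie in a fixed interval of $3L$ integers. A minimal
subfamily with the same union splits into two families of disjoint intervals.
Since $|C_k|\le2(k-j_k)$ for $k>z$, we find disjoint resonant intervals of
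total length at least $(\delta L-1)/4\ge\delta L/5$. There are at most
$3^{3L}$ such families, so this has probability at most
$3^{3L}\theta^{\delta L/5}\le\e^{-2L}$. Thus, with probability at least
$1-\e^{-L}$, the clusters are $\delta$-sparse for each of the $N+2$ choices
of $v$.

We now choose $v$. There are at most $N+1$ directions
$A_{z-1,k-1}^{-1}s_k$, $z\le k\le N+1$. So one of the $N+2$ vectors makes an
angle with sine at least $1/(N+2)$ with all of them. For this vector,
\eqref{eq:sing} and \eqref{eq:dist} give $a_k\le2S_{z-1,k-1}+\ln(N+2)$. If
$z\notin C_k$, the maximality of $(j_k,k]$ gives $a_k<3S_{j_k-1,k-1}$. In
either case
\[
  a_k\le3\sum_{i\in C_k,\ i\ne k}X_i+\1_{\{z\in C_k\}}\ln(N+2).
\]
In a cluster $C$ we use this bound for the block with the largest $X_k$, and
$a_k\le2X_k$ for the others. With
$X^\circ(C):=\sum_{i\in C}X_i-\max_{i\in C}X_i$ we obtain
\[
  \sum_{k\in C}\bar a_k\le5X^\circ(C)+\1_{\{z\in C\}}\ln(N+2).
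\]
Let $\Omega_N$ be the event that the conclusion of Lemma~\ref{lem:sparse}
holds for $N$. Since $120\sqrt\delta=\eps$ and $S_N\ge N$, summing over the
clusters that meet $(j,k]$ gives \eqref{eq:reg} for large $N$.
\end{proof}

%----------------------------------------------------------------------
\section{Localization on the tree graph}\label{sec:loc}
%----------------------------------------------------------------------

\subsection{Good energies}

We keep the notation of the previous subsection and fix a compact interval
$I_0$ in the interior of $I$. We argue conditionally on block $0$, on which
constants may depend. For $\beta=1,2$, let $\pi_{z,\beta}(\lambda)$ be the
zero of the $\beta$th component of $\Psi_z(\cdot)$ that is nearest to
$\lambda$, the smaller one in case of a tie. These zeros are eigenvalues of
operators on the blocks $0,\dots,z$. Let $G_N\subset I$ be a set of
$O(\e^{N^{1/20}})$ points such that every point of $I$ is within
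$\frac\kappa2\e^{-N^{1/20}}$ of $G_N$.

\begin{definition}
An energy $\lambda\in I_0$ is \emph{$N$-good} if
\begin{equation}\label{eq:shnol}
  |\Psi_k(\lambda)|\le\e^{N^{1/30}}\qquad(0\le k\le N+1)
\end{equation}
and the following pairs are $N$-regular: all $(\lambda',1)$ with
$\lambda'\in G_N$, and all $(\pi_{z,\beta}(\lambda),z)$ with $1\le z\le N$ and
$\pi_{z,\beta}(\lambda)\in I$.
\end{definition}

\begin{lemma}\label{lem:good}
Almost surely, for all large $N$, the set of $\lambda\in I_0$ that are not
$N$-good has $\rho$-measure at most $\e^{-N^{1/30}}$.
\end{lemma}

\begin{proof}
Every block is followed by a long generation. By
Lemma~\ref{lem:weyl}~(\ref{W:shnol}) and Chebyshev's inequality,
\eqref{eq:shnol} fails on a set of measure at most $CN\e^{-2N^{1/30}}$.

For fixed $z$ and $\beta$, the set on which $\pi_{z,\beta}(\lambda)$ lies in
$I$ and gives an irregular pair has measure at most $\sum W(a)$. Here the sum
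runs over the zeros $a\in I$ with $(a,z)$ irregular, and $W$ is taken from
Lemma~\ref{lem:weyl}~(\ref{W:weights}). The zeros and their weights are
functions of the blocks $0,\dots,z$, and the total weight is bounded. By
Lemma~\ref{lem:fixed}, the expectation of $\1_{\Omega_N}\sum W(a)$ is at most
$C\e^{-N^{1/10}}$. In the same way $G_N$ contributes at most
$C\e^{N^{1/20}-N^{1/10}}$. Altogether, the measure in question, multiplied by
$\1_{\Omega_N}$, has expectation at most $CN\e^{-2N^{1/30}}$. Markov's
inequality and the Borel--Cantelli lemma finish the proof.
\end{proof}

\subsection{Decay of generalized eigenfunctions}

In the next two lemmas, ``large'' depends on the realization but not on
$\lambda$. In particular we assume $Y_{0,N}\le2\eps S_N$. We first show that
a good energy is determined very accurately by a small initial part of the
tree.

\begin{lemma}\label{lem:boot}
Almost surely, for all large $N$ and every $N$-good $\lambda$, there are
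$J<N$ and $\lambda'\in I$ such that $(\lambda',J+1)$ is $N$-regular,
\[
  S_J\le1000\,\eps S_N\qquad\text{and}\qquad
  |\lambda-\lambda'|\le\tfrac\kappa2\e^{-5\eps S_N}.
\]
\end{lemma}

\begin{proof}
Put $d_0:=N^{1/20}$ and $D(k):=\max_{0\le i\le k}\ln\norm{V_i(\lambda)}$. For
large $N$ we have $D(0)<d_0$. Suppose that $\ln\norm{V_z(\lambda)}\ge d\ge d_0$
for some $z\le N$. By Lemma~\ref{lem:weyl}~(\ref{W:near}) and
\eqref{eq:shnol}, one of the two points $\lambda'=\pi_{z,\beta}(\lambda)$
satisfies
\begin{equation}\label{eq:approx}
  |\lambda-\lambda'|\le C\e^{N^{1/30}-d}\le\tfrac\kappa2\e^{-d/2}.
\end{equation}
This point lies in $I$, so $(\lambda',z)$ is $N$-regular.

Let $\Delta:=10\eps S_N$, which exceeds $d_0$, and let $J$ be the largest
index in $[0,N]$ with $D(J)<\Delta$. It suffices to prove
$S_J\le1000\,\eps S_N$. Indeed, then $J<N$, and we can apply
\eqref{eq:approx} with $z=J+1$ and $d=\Delta$.

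Define the \emph{level} $d(k)$ as the largest number $2^rd_0$,
$r=0,1,\dots$, not exceeding $\max\{D(k),d_0\}$. To each level $d$ that occurs
we attach an $N$-regular pair $(\lambda_d,z_d)$ with
$|\lambda-\lambda_d|\le\frac\kappa2\e^{-d/2}$. For $d=d_0$ we take a point of
$G_N$ and $z_d=1$. Otherwise we use \eqref{eq:approx}, where $z_d$ is the
first index with $\ln\norm{V_{z_d}(\lambda)}\ge d$.

Starting from $j=0$, cut $(0,J]$ into consecutive \emph{windows} $(j,k]$,
where $k$ is the first index with $S_{j,k}\ge10\,d(j)$. We call $S_{j,k}$ the
size of the window. The incomplete window left at the end has size at most
$10\Delta=100\,\eps S_N$. For a complete window put $d:=d(j)$, and compute the
losses from the pair $(\lambda_d,z_d)$ and its vector in \eqref{eq:reg}. This
is possible since $z_d-1\le j$. There are three types of complete windows.

\emph{Type 1: $Y_{j,k}\ge S_{j,k}/200$.} These windows have total size at
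most $200\,Y_{0,N}\le400\,\eps S_N$.

\emph{Type 2: not of type 1, $X_k<10\,d$ and
$\sum_{j<i\le k}\bar a_i\ge S_{j,k}/200$.} Such a window has size less than
$20\,d$. Those with $d<S_N/N^2$ therefore have total size at most $20S_N/N$.
There are $O(\ln N)$ other levels. The windows of a fixed level are
consecutive and fill an interval $(j',k']$. By \eqref{eq:reg}, those of
type~2 among them have total size at most
$200(\eps S_{j',k'}+N^{-1/10}S_N)$. Summing over the levels, we obtain
$200\,\eps S_N+o(S_N)$ for all windows of type~2.

\emph{Type 3: all others.} We claim that
\begin{equation}\label{eq:double}
  D(k)\ge S_{j,k}/5\ge2d .
\end{equation}
If $X_k\ge10\,d$, then $X_k\ge S_{j,k}/2$, and hence
$\ln\norm{A_k(\lambda)}\ge X_k-Y_k\ge0.49\,S_{j,k}$. If $X_k<10\,d$, then
\eqref{eq:growth} gives $\norm{A_{j,k}(\lambda_d)}\ge\e^{0.99S_{j,k}}$. Since
$S_{j,k}<20\,d$, \eqref{eq:pert} gives
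\[
  \norm{A_{j,k}(\lambda)-A_{j,k}(\lambda_d)}\le\tfrac12\e^{S_{j,k}-d/2}
  \le\tfrac12\e^{0.99S_{j,k}} .
\]
As $\norm{A_{i,k}}\le\norm{V_i}\norm{V_k}\le\e^{2D(k)}$ for $i<k$, both cases
imply \eqref{eq:double}. So the level at least doubles across each window of
type~3, and its size is at most $10\,d(k)$, where $d(k)<\Delta$. The total
size of these windows is therefore at most $20\Delta=200\,\eps S_N$.

Adding up, $S_J\le900\,\eps S_N+o(S_N)$.
\end{proof}

\begin{lemma}\label{lem:decay}
Almost surely, for all large $p$, every $\lambda$ that is $N$-good for all
$N\ge p$ satisfies
\[
  |\Psi_p(\lambda)|\le\e^{-(1-10^4\eps)S_p}.
\]
\end{lemma}

\begin{proof}
Let $N\ge p$ be the largest index with $S_N\le6S_p$. Take $J$ and $\lambda'$
from Lemma~\ref{lem:boot}; then $J<p$. Let $v=v_J$ be the vector in
\eqref{eq:reg} for $(\lambda',J+1)$, and put $\chi_k:=A_{J,k}(\lambda)v$. By
\eqref{eq:growth}, \eqref{eq:reg} and \eqref{eq:pert},
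\begin{equation}\label{eq:shadow}
  |v_N|\ge\e^{S_{J,N}-4\eps S_N},\qquad
  |\chi_N-v_N|\le\tfrac12\e^{-\eps S_N}|v_N| .
\end{equation}
We claim that there is a unit vector $u$ with
\begin{equation}\label{eq:u}
  |\iprod u{\chi_N}|\ge\e^{S_{J,N}-5\eps S_N},\qquad
  |\iprod u{\Psi_N}|\le\e^{N^{1/30}+S_N-2S_p}.
\end{equation}
If $S_N\ge2S_p$, we take $u=\chi_N/|\chi_N|$ and use \eqref{eq:shnol}.

If $S_N<2S_p$, then $X_{N+1}>4S_p>2S_N$, and we take $u$ orthogonal to
$s_{N+1}(\lambda)$. By Lemma~\ref{lem:blocks}~(\ref{B:sum}) and
(\ref{B:wall}), $\norm{A_{N+1}}\ge\e^{S_p}$ on $I$. So \eqref{eq:sing} and
\eqref{eq:shnol} give
$|\iprod u{\Psi_N}|\le\e^{-S_p}|\Psi_{N+1}|\le\e^{N^{1/30}-S_p}$, which
implies the second bound in \eqref{eq:u}. By \eqref{eq:reg},
$a_{N+1}\le\Lambda+N^{-1/10}S_N$. Hence \eqref{eq:sing} gives
\[
  \sin\angle(v_N,s_{N+1}(\lambda'))\ge\e^{-a_{N+1}}-\e^{-2S_p}
  \ge4\e^{-\eps S_N}.
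\]
Replacing $v_N$ by $\chi_N$ changes this sine by at most $\e^{-\eps S_N}$, by
\eqref{eq:shadow}. The same is true of replacing $\lambda'$ by $\lambda$, by
Lemma~\ref{lem:blocks}~(\ref{B:wall}) and $Z_{N+1}=o(S_N)$. Thus
$|\iprod u{\chi_N}|\ge2\e^{-\eps S_N}|\chi_N|$, and \eqref{eq:u} follows.

Put $f:=A_{p,N}(\lambda)^{\tr}u$. For any three vectors in the plane,
\[
  \bigl|\iprod f{\chi_p}\Psi_p-\iprod f{\Psi_p}\chi_p\bigr|
  =|f|\,|\det(\Psi_p,\chi_p)| .
\]
Here $|f|\le\e^{S_{p,N}}$, $|\chi_p|\le\e^{S_p}$ and
$|\det(\Psi_p,\chi_p)|=|\det(\Psi_J,v)|\le\e^{N^{1/30}}$. The two inner
products are those in \eqref{eq:u}. Therefore
\[
  \e^{S_{J,N}-5\eps S_N}|\Psi_p|\le2\e^{N^{1/30}+S_{p,N}} .
\]
This gives $\ln|\Psi_p|\le-S_p+1006\,\eps S_N$, and $S_N\le6S_p$ completes
the proof.
\end{proof}

We can now prove localization on the half-line. Put
$\Gamma_\lambda(n):=n\gamma(\lambda)$ if $\lambda$ is light, and
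$\Gamma_\lambda(n):=\sum_{i\le n}\ln\norm{T_\lambda(i)}$ if it is heavy.

\begin{theorem}\label{thm:half}
We have $\gamma(\lambda)>0$ for all light $\lambda\in\Sloc\setminus\Exc$.
Almost surely, the following holds.
\begin{enumerate}
\item\label{H:pp} The spectrum of $H_1$ in $\Sloc$ is pure point.
\item\label{H:rate} For every eigenvalue $\lambda\in\Sloc\setminus\Exc$ we have
$\ln|F_\lambda(n)|/\Gamma_\lambda(n)\to-1$.
\item\label{H:dyn} For all compact sets $I'\subset\Sloc\setminus\Exc$ and
$K\subset[0,\infty)$ there is $C$ such that
$\norm{\1_{[t_n,\infty)}u(H_1)\1_K}\le C\e^{-n^{1/32}}$ for all $n$ and all
Borel functions $u$ with $|u|\le\1_{I'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $\eps=1/r$ with an integer $r\ge10^5$, the open set
$\Sloc\setminus\Exc$ is covered by the interiors of countably many intervals
$I_0$ as above. Consider one of them. Let $B_p$ be the set of
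$\lambda\in I_0$ that fail to be $N$-good for some $N\ge p$. By
Lemma~\ref{lem:good}, $\rho(B_p)^{1/2}\le C\e^{-p^{1/31}}$. By
Lemma~\ref{lem:decay} and Lemma~\ref{lem:blocks}~(\ref{B:sum}) and
(\ref{B:mass}), for large $p$,
\begin{equation}\label{eq:tail}
  \int_{t_{n_p}}^\infty\psi_\lambda^2\le\sum_{k>p}\e^{Z_k-1.8S_{k-1}}
  \le2\e^{-p}\qquad(\lambda\in I_0\setminus B_p).
\end{equation}
Thus $\rho$-almost every $\lambda\in I_0$ is an eigenvalue. Since $\Exc$ is
countable, (\ref{H:pp}) follows.

Let $f$ be supported in $K$ with $\norm f\le1$. Then $\hat f$ is bounded on
$I_0$, uniformly in $f$. For $|u|\le\1_{I_0}$, the part of $u(H_1)f$ with
energies in $B_p$ has norm at most $C\rho(B_p)^{1/2}$. The rest equals
$\int_{I_0\setminus B_p}u\hat f\psi_\lambda\dd\rho(\lambda)$. By
\eqref{eq:tail}, its norm on $[t_{n_p},\infty)$ is at most $C\e^{-p/2}$. Since
$n_p/p$ converges to $\nu:=\E(n_1-n_0)$, a finite covering of $I'$ gives
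(\ref{H:dyn}).

An eigenvalue $\lambda\in I_0$ is an atom of $\rho$, so it lies outside $B_p$
for large $p$. Lemma~\ref{lem:decay} applies, and also
$|\Psi_k|\ge\norm{V_k}^{-1}\ge c\,\e^{-S_k}$. With $k'$ as in
Lemma~\ref{lem:blocks}~(\ref{B:inner}), we obtain
\begin{equation}\label{eq:two}
  (1-10^4\eps-o(1))S_{k'}\le-\ln|F_\lambda(n)|\le(1+o(1))S_{k'}.
\end{equation}
In the heavy case, $-\ln|F_\lambda(n)|\le\Gamma_\lambda(n)\le(1+o(1))S_{k'}$
by the same lemma. In the light case $S_{k'}/n\to\E X_1/\nu$, and
\[
  (1-4\eps)\E X_1\le\nu\gamma(\lambda)\le\E X_1\qquad(\lambda\in I).
\]
The upper bound comes from \eqref{eq:pert}. The lower bound follows from
\eqref{eq:growth} and Lemma~\ref{lem:fixed}, applied to the constant energy
$\lambda$ and $z=1$. It also shows that $\gamma(\lambda)>0$. In both cases, all
limit points of $-\ln|F_\lambda(n)|/\Gamma_\lambda(n)$ lie between
$1-10^4\eps$ and $(1-4\eps)^{-1}$. Letting $\eps\to0$ proves (\ref{H:rate}).
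\end{proof}

\subsection{Singular continuous spectrum}

For the converse we combine arguments of Simon and Stolz \cite{SS} and of
Last and Simon \cite{LS}; compare \cite{BF,CMS}.

\begin{theorem}\label{thm:sc}
If $\Int=\infty$, then almost surely the spectrum of $H_1$ contains
$[0,\infty)$ and is purely singular continuous in $(0,\infty)$.
\end{theorem}

\begin{proof}
The lengths are unbounded, so plane waves cut off inside single edges are
Weyl sequences for every $\lambda\ge0$.

Put $\sigma_n:=\sum_{i\le n}(1+\ln(b_i+|q_i|))$. For every $\lambda>0$,
\eqref{eq:size} gives $|F_\lambda(n-1)|\ge\e^{-C_\lambda\sigma_{n-1}}$. If
$\ell_n\ge1$, it follows that
\[
  \int_{t_{n-1}}^{t_n}\psi_\lambda^2\ge
  c_\lambda\,\ell_n\,\e^{-2C_\lambda\sigma_{n-1}} .
\]
By Lemma~\ref{lem:erickson}~(\ref{E:div}),
$\limsup_n(\ln^+\ell_n)/\sigma_{n-1}=\infty$ almost surely. So there is no
positive eigenvalue.

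Let $\rho_{\mathrm N}$ be the spectral measure for the Neumann condition at
$0$. The absolutely continuous parts of $\rho$ and $\rho_{\mathrm N}$ are
equivalent. Let $w$ be the minimum of their densities. On a compact interval
$I$, Lemma~\ref{lem:weyl}~(\ref{W:shnol}) gives
$\int_I\norm{U_\lambda(n)}^2w(\lambda)\dd\lambda\le C$ whenever generation
$n+1$ is long. By Theorem~\ref{thm:BL}, Lemma~\ref{lem:exc} and Fubini's
theorem, almost surely $\norm{U_\lambda(n)}\to\infty$ for Lebesgue-almost all
$\lambda$. Fatou's lemma gives $w=0$ almost everywhere.
\end{proof}

\subsection{The spectral type of the tree graph}

For a function $f$ on $T$ put
\[
  |f|_n^2:=\sum_{\gen e=n+1}\bigl(|f_e(0)|^2+|f_e'(0)|^2\bigr),
\]
and let $T_{>n}$ be the union of the edges of generation greater than $n$.
Our main result collects the preceding theorems.

\begin{theorem}\label{thm:main}
Let the triples $(b_n,\ell_n,q_n)$ be iid with any law satisfying
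Assumption~\ref{ass:law}, and let $\Int$ be given by \eqref{eq:test}. Put
$\Sloc=\R$ if $\Int<\infty$ and $\Sloc=(-\infty,0]$ otherwise. Then, with the
discrete nonrandom set $\Exc$, the following holds almost surely.
\begin{enumerate}
\item\label{M:pp} The spectrum of $H$ in $\Sloc$ is pure point.
\item\label{M:sc} If $\Int=\infty$, the spectrum contains $[0,\infty)$ and is
purely singular continuous in $(0,\infty)$.
\item\label{M:rate} The range of $\1_{\Sloc}(H)$ has an orthonormal basis of
eigenfunctions $f$ with the following decay. If the eigenvalue $\lambda$ is
light, then
\[
  \lim_{n\to\infty}\frac1n\ln|f|_n=-\gamma(\lambda),
\]
where $\gamma(\lambda)>0$ for $\lambda\notin\Exc$. If $\lambda\notin\Exc$ is
heavy, the decay is superexponential, and
\[
  \lim_{n\to\infty}\frac{\ln|f|_n}{\sum_{i\le n}\ln\norm{T_\lambda(i)}}=-1 .
\]
\item\label{M:dyn} For all compact sets $I\subset\Sloc\setminus\Exc$ and
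$K\subset T$ there is $C$ such that
\[
  \sup_{t\in\R}\,\norm{\1_{T_{>n}}\e^{-\im tH}\1_I(H)\1_K}\le C\e^{-n^{1/32}}
  \qquad(n\ge0).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Up to translation, each $H_n$ has the law of $H_1$. So
Theorems~\ref{thm:half} and~\ref{thm:sc} hold almost surely for all $H_n$ at
once, and we apply Theorem~\ref{thm:red}. This gives (\ref{M:pp}) and
(\ref{M:sc}). It also gives (\ref{M:dyn}), since only finitely many copies of
the $H_n$ meet $K$.

For (\ref{M:rate}) we use the eigenfunctions of the individual copies. For
these, $|f|_n$ is the norm of the data of the half-line function at $t_n+$.
Only the countably many light energies in $\Exc$ remain. At each of them, the
Oseledec theorem \cite[Thm.~IV.2.4]{CL} shows that almost surely every nonzero
solution has exponential rate $\gamma(\lambda)$ or $-\gamma(\lambda)$. A
positive rate is incompatible with square-integrability on the long edges.
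\end{proof}

\begin{corollary}
Under Assumption~\ref{ass:law}, the following holds almost surely.
\begin{enumerate}
\item If $\E\ln^+\ell_1<\infty$, then $H$ has pure point spectrum. In
particular, the RKM has pure point spectrum for every $b\ge1$ and every
nonconstant law of the coupling.
\item If $\E\ln(b_1+|q_1|)<\infty$ and $\E\ln^+\ell_1=\infty$, then the
positive spectrum is purely singular continuous. In particular, the RLM has
pure point spectrum if and only if $\E\ln^+\ell_1<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
We always have $\phi(y)\le\max\{1,y\}$. If $\E\ln(b_1+|q_1|)<\infty$, then
also $\phi(y)\ge cy$ for some $c>0$.
\end{proof}

\begin{example}
Suppose that $\Prob(\ln\ell_1>y)\asymp y^{-\alpha}$ and
$\Prob(\ln(b_1+|q_1|)>y)\asymp y^{-\beta}$ as $y\to\infty$, with
$\alpha,\beta\in(0,1)$. Then $\phi(y)\asymp y^\beta$. So the positive spectrum
is pure point for $\alpha>\beta$ and singular continuous for $\alpha\le\beta$.
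Strong couplings or strong branching can thus restore the localization that
long edges destroy.
\end{example}

\begin{remark}
\begin{enumerate}
\item If $b_n=b$, the modulus of a basis function is the same on all edges of
a given generation in its support. At light energies, its values at the
vertices therefore decay at the rate $\gamma(\lambda)+(\ln b)/2$ per
generation, as in \cite{HP}.
\item Statement (\ref{M:dyn}) bounds all moments of the generation number,
uniformly in time. If $\E\ell_1^s<\infty$ for some $s>0$, then $t_n$ grows
polynomially, and the same holds for the distance to the root. For bounded
laws this is due to \cite{DFS}. The exponent $1/32$ is not optimized.
\item We make no claim about the decay of eigenfunctions at heavy energies in
$\Exc$, and we do not compute the spectrum as a set. The decorated graphs of
\cite{HP} and models on the whole line are not treated here.
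\end{enumerate}
\end{remark}

\appendix

%----------------------------------------------------------------------
\section{Generalized eigenfunctions and Weyl--Titchmarsh functions}
\label{app:weyl}
%----------------------------------------------------------------------

This appendix is deterministic. For $n\ge1$ and $\beta\in\{1,2\}$, let
$P(\lambda)$ be the $\beta$th component of $F_\lambda(n)$. It is an entire
function of order at most $1/2$. Its zeros are the eigenvalues of a
self-adjoint operator on $[0,t_n]$, so they are real. Let
$\pi_\beta(\lambda)$ be the zero nearest to $\lambda$, the smaller one in case
of a tie. Part (\ref{W:weights}) below is a Chebyshev--Markov--Stieltjes
inequality. Its proof uses an interpolation inequality of Erd\H os and
Tur\'an \cite{ET}.

\begin{lemma}\label{lem:weyl}
Let $I$ be a compact interval. There is a constant $C$, depending only on
$I$, $\ell_0$ and $\ell_1$, with the following properties.
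\begin{enumerate}
\item\label{W:shnol} We have $\rho(I)\le C$. If $\ell_{n+1}\ge\ell_0$, then
$\int_I|F_\lambda(n)|^2\dd\rho\le C$. The latter bound also holds for the
first column of $U_\lambda(n)$ and the Neumann spectral measure.
\item\label{W:near} If $\lambda\in I$ and
$\norm{U_\lambda(n)}\ge C|F_\lambda(n)|$, then
\[
  \min_\beta|\lambda-\pi_\beta(\lambda)|\le
  C|F_\lambda(n)|/\norm{U_\lambda(n)} .
\]
\item\label{W:weights} The zeros $a\in I$ of $P$ carry weights $W(a)$,
depending only on the generations $1,\dots,n$, such that $\sum_aW(a)\le C$
and $\rho\{\lambda\in I:\pi_\beta(\lambda)=a\}\le W(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{W:shnol}) On $(t_n,t_n+h)$ take the test functions $f_1=1$ and
$f_2(x)=x-t_n-h/2$. The vector $(\hat f_1(\lambda),\hat f_2(\lambda))$ is the
image of $F_\lambda(n)$ under a matrix that depends only on $\lambda$ and $h$,
with determinant $h^4/12+O(h^6)$. Fix $h\le\ell_0$ so small that this matrix
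is invertible on $I$. Parseval's identity gives the bound, and the Neumann
case is the same. For $\rho(I)$ take $n=0$ and $h\le\ell_1$.

(\ref{W:near}) Let $Q$ be the $\beta$th component of the first column of
$U_\lambda(n)$. Then $m:=-Q/P$ is the Weyl--Titchmarsh function on $[0,t_n]$.
Its spectral measure has the mass
$w_a:=\bigl(\int_0^{t_n}\psi_a^2\bigr)^{-1}$ at each zero $a$ of $P$. By
Green's formula, $\operatorname{Im}m(\im)$ is the squared norm of the solution
at energy $\im$ with initial data $(1,m(\im))$. Using only the first edge, we
obtain $\operatorname{Im}m(\im)\ge c(1+|m(\im)|^2)$. Hence $|m(\im)|\le C$.
The Herglotz representation now gives $\sum_aw_a/(1+a^2)\le C$ and
\[
  |m(\lambda)|\le C\bigl(1+|\lambda-\pi_\beta(\lambda)|^{-1}\bigr)
  \qquad(\lambda\in I).
\]
If $\norm{U_\lambda(n)}\ge4|F_\lambda(n)|$, then
$|Q(\lambda)|\ge\frac12\norm{U_\lambda(n)}$ for some $\beta$. For this
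$\beta$, either $P(\lambda)=0$ or
$|m(\lambda)|\ge\norm{U_\lambda(n)}/(2|F_\lambda(n)|)$. The claim follows.

(\ref{W:weights}) By Green's formula, the zeros of $P$ are simple and
\[
  L_a(\lambda):=w_a\int_0^{t_n}\psi_a\psi_\lambda
  =\frac{P(\lambda)}{P'(a)(\lambda-a)} .
\]
Let $a<a'$ be consecutive zeros, and write
$P(\lambda)=(\lambda-a)(\lambda-a')R(\lambda)$. By Hadamard's factorization,
$\ln|R|$ is concave on $[a,a']$. For $\lambda=(1-s)a+sa'$ with $0\le s\le1$,
the inequality between arithmetic and geometric means gives
\[
  L_a(\lambda)+L_{a'}(\lambda)
  =(1-s)\frac{R(\lambda)}{R(a)}+s\frac{R(\lambda)}{R(a')}
  \ge\frac{|R(\lambda)|}{|R(a)|^{1-s}|R(a')|^s}\ge1 .
\]
The left-hand side is the transform of
$(w_a\psi_a+w_{a'}\psi_{a'})\1_{[0,t_n]}$, whose two terms are orthogonal. By
Parseval's identity,
\[
  \rho([a,a'])\le\int(L_a+L_{a'})^2\dd\rho=w_a+w_{a'} .
\]
If both neighbours $a_\pm$ of $a$ lie in $I$, put
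$W(a):=w_{a_-}+2w_a+w_{a_+}$. For the at most two other zeros in $I$, let
$W(a)$ be the bound on $\rho(I)$ from (\ref{W:shnol}).
\end{proof}

%----------------------------------------------------------------------
\section{Sums of random variables without moments}\label{app:sums}
%----------------------------------------------------------------------

In this appendix, $X_k\ge1$ is an arbitrary iid sequence,
$S_{j,k}=\sum_{j<i\le k}X_i$ and $S_k=S_{0,k}$. The first lemma is a version
of Erickson's test \cite{Er,GM}. We prove it in the form that we need.

\begin{lemma}\label{lem:erickson}
Let the pairs $(X_k,Z_k)$ be iid with $Z_k\ge0$, and put
$\phi_*:=\phi_{X_1}$. Almost surely, the following holds.
\begin{enumerate}
\item\label{E:conv} If $\E\phi_*(Z_1)<\infty$ and $\E X_1=\infty$, then
$Z_k=o(S_{k-1})$ and $\sum_{k\le N}Z_k=o(S_N)$.
\item\label{E:div} If $\E\phi_*(Z_1)=\infty$, then
$\limsup_kZ_k/S_{k-1}=\infty$.
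\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{E:conv}) We may assume $Z_k\ge1$. Fix $k$ and condition on $Z_k$. The
variables $\min\{X_i/Z_k,1\}$, $i\ne k$, are iid in $[0,1]$ with mean
$p=1/\phi_*(Z_k)$. If $\sigma_n$ is the sum of the first $n$ of them, then
$\exp((1-1/\e)np-\sigma_n)$ is a supermartingale. By the maximal inequality,
the probability that $\sigma_n\le np/2$ for some $n\ge k-1$ is at most
$\e^{-(k-1)p/8}$. The sum over $k$ of the expectations of these bounds is at
most $1+8\E\phi_*(Z_1)$. Hence, almost surely, for all large $k$ and all
$N\ge k$,
\[
  Z_k\le2\phi_*(Z_k)\,\frac{S_N-X_k}{N-1}.
\]
Take $N=k$ and use $\phi_*(Z_k)=o(k)$ to obtain the first claim. For the
second, let $K>0$. The terms with $Z_k\le K$ contribute at most $KN=o(S_N)$.
By the law of large numbers, the others contribute at most
$\bigl(2\E[\phi_*(Z_1)\1_{\{Z_1>K\}}]+o(1)\bigr)S_N$. Now let $K\to\infty$.

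(\ref{E:div}) Fix $K\ge1$. Put $G(y):=\Prob(Z_1>Ky)$ and
$\Theta_n:=\sum_{k=0}^nG(S_k)$. For $y>0$, Wald's identity applied to
$\min\{X_i,y\}$ shows that the expected number of $k\ge0$ with $S_k<y$ is at
least $\phi_*(y)$. Since $\phi_*(y/K)\ge\phi_*(y)/K$, we obtain
$\E\Theta_n\to\infty$. As $G$ is nonincreasing,
\[
  \E\Theta_n^2\le2\sum_{j\le k\le n}\E\bigl[G(S_j)G(S_{j,k})\bigr]
  \le2(\E\Theta_n)^2 .
\]
By the Paley--Zygmund inequality, $\Theta_n\to\infty$ with probability at
least $1/8$. On this event, the conditional Borel--Cantelli lemma shows that
$Z_k>KS_{k-1}$ infinitely often. The upper limit of $Z_k/S_{k-1}$ is constant
by the zero-one law, and $K$ was arbitrary.
\end{proof}

Recall that $L=\lceil N^{1/10}\rceil$, and that a family of disjoint integer
intervals in $[1,N+1]$ is $\delta$-sparse if it covers at most $\delta L$ of
any $L$ consecutive integers. For $\delta<1$, each of its members has fewer
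than $L$ elements. As before,
$X^\circ(C)=\sum_{i\in C}X_i-\max_{i\in C}X_i$. The constants in the next
lemma do not depend on the law of $X_1$.

\begin{lemma}\label{lem:sparse}
Let $0<\delta<1$. Almost surely, for all large $N$, every $\delta$-sparse
family $\mathcal C$ and all $0\le j<k\le N+1$ satisfy
\[
  \sum_{C\in\mathcal C,\ C\cap(j,k]\ne\emptyset}X^\circ(C)
  \le24\sqrt\delta\,S_{j,\min\{k,N\}}+64N^{-1/5}S_N .
\]
\end{lemma}

\begin{proof}
We may assume that $X_i>t$ if and only if $u_i<p(t):=\Prob(X_1>t)$, where the
$u_i$ are iid and uniform in $[0,1]$. Put $Q_p:=\{i:u_i<p\}$. For a set $B$,
let $r_B(p)$ be the number of $i\in B\cap Q_p$ that lie in a member of
$\mathcal C$ together with a larger element of $Q_p$. Then
\[
  X^\circ(C)=\int_0^\infty r_C(p(t))\dd t,\qquad
  S_{j,k}=\int_0^\infty\bigl|Q_{p(t)}\cap(j,k]\bigr|\dd t .
\]
So it suffices to prove, for all $p\in[0,1]$, that
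\begin{equation}\label{eq:layer}
  \sum_{C\cap(j,k]\ne\emptyset}r_C(p)\le
  24\sqrt\delta\,\bigl|Q_p\cap(j,\min\{k,N\}]\bigr|
  +64N^{-1/5}\bigl|Q_p\cap[1,N]\bigr| .
\end{equation}

Suppose first that $p\le2N^{-3/5}$, and let $2^s\le N<2^{s+1}$. The
probability that two points of $Q_{2^{1-3s/5}}\cap[1,2^{s+1}]$ are at distance
at most $2^{(s+1)/10}+1$ is $O(2^{-s/10})$. This is summable in $s$. So the
left-hand side of \eqref{eq:layer} vanishes for large $N$.

For larger $p$, divide $[1,N]$ into boxes $B$ of length between $N^{4/5}$ and
$2N^{4/5}$. Consider the values $p'\in\{1,\frac12,\frac14,\dots\}$ with
$p'\ge N^{-3/5}$, so that $p'|B|\ge N^{1/5}$. The gaps between consecutive
points of $Q_{p'}$ are iid. Each is \emph{short}, that is, of length at most
$\sqrt\delta/p'$, with probability at most $\sqrt\delta$. By Chernoff's bound
and the Borel--Cantelli lemma, for large $N$ and all $B$ and $p'$,
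\[
  \tfrac12p'|B|\le|Q_{p'}\cap B|\le2p'|B|,
\]
and at most $4\sqrt\delta\,p'|B|$ points of $Q_{p'}\cap B$ are followed by a
short gap.

The gaps following the points counted by $r_B(p')$ are disjoint and covered by
$\mathcal C$. They lie in $B$ or in the next $L$ integers. Their total length
is therefore at most $2\delta|B|$, and at most $2\sqrt\delta\,p'|B|$ of them
are not short. Hence $r_B(p')\le6\sqrt\delta\,p'|B|$. Given $p>2N^{-3/5}$,
choose $p'$ with $p'/2<p\le p'$. Then $|Q_p\cap B|\ge p'|B|/4$, and
\[
  r_B(p)\le r_B(p')\le24\sqrt\delta\,|Q_p\cap B| .
\]
We use this for the boxes contained in $(j,k]$. The point $N+1$ is never
counted, and at most four other boxes contribute to the left-hand side of
\eqref{eq:layer}. Each contributes at most $4p'N^{4/5}$, whereas
$|Q_p\cap[1,N]|\ge p'N/4$. This proves \eqref{eq:layer}.
\end{proof}

\end{document}
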